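\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

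\title[Universality of operator-valued BNS stochastic volatility]{Universality of operator-valued Barndorff-Nielsen and Shephard stochastic volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which stationary stochastic volatility models in Hilbert space, with volatility independent of the noise, are limits in law of the operator-valued Barndorff-Nielsen and Shephard models of Benth, R\"udiger and S\"uss. Under the commutativity condition that makes these models affine, a model is such a limit if and only if its covariance process is infinitely divisible. Without commutativity the answer depends on the semigroup of the equation. If the semigroup is left invertible, it is necessary and sufficient that the trace of the covariance be infinitely divisible. Otherwise every model is a limit. The last case covers the Musiela dynamics of forward curves, for which we also treat leverage and non-stationary volatility. The proofs rest on a result on operator square roots: the square root of a completely positive function of a matrix, applied to a fixed vector, can be made to point in any continuously varying direction.
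\end{abstract}

\maketitle

\section{Introduction}

Consider the volatility-modulated Ornstein-Uhlenbeck (OU) process
\begin{equation}\label{eq:X}
dX(t)=\A X(t)\,dt+\Sigma^{1/2}(t)\,dW(t)
\end{equation}
in an infinite dimensional separable Hilbert space $H$. The operator $\A$ generates a $C_0$-semigroup $\Sg$, the Wiener process $W$ is cylindrical, and $\Sigma$ is a stationary process of covariance operators, independent of $W$. For $\A=\partial/\partial x$ this is the dynamics of a forward curve with stochastic volatility. The main modelling decision is the choice of $\Sigma$.

Barndorff-Nielsen and Shephard~\cite{BNS} (BNS) took for the variance of a single asset an OU process driven by a subordinator, and Barndorff-Nielsen and Stelzer~\cite{BNSt} constructed a matrix-valued version. Benth, R\"udiger and S\"uss~\cite{BRS} carried the idea over to \eqref{eq:X}. Their noise is $\Y^{1/2}(t)\,dB(t)$, where $B$ has covariance $\Q$ and $\Y$ is an OU process of non-negative operators with L\'evy noise $\Le$. This amounts to
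\begin{equation}\label{eq:BNS}
\Sigma(t)=\Y^{1/2}(t)\Q\Y^{1/2}(t),\qquad d\Y(t)=\C\Y(t)\,dt+d\Le(t).
\end{equation}
They showed that $X$ has an affine characteristic function when $\Q$ commutes with $\Y$.

Much of the later work has sought more flexible models. Benth and Simonsen~\cite{BSi} gave a model of Heston type, and Benth and Sgarra~\cite{BSg} added leverage. Cox, Karbach and Khedher~\cite{CKK1,CKK2} introduced state-dependent jump intensities, and Friesen and Karbach~\cite{FK} constructed the corresponding stationary regime. Benth and Eyjolfsson~\cite{BE} and Karbach~\cite{Kar} approximate a given model of these types by simpler ones. To our knowledge it has not been determined how flexible \eqref{eq:BNS} itself is, or how much flexibility the commutativity condition costs.

We answer both questions, without moment, regularity or Markov assumptions on $\Sigma$. Theorem~\ref{thm:main} says the following about the process \eqref{eq:X}.
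\begin{enumerate}
\item[a)] If $\Sg$ is not left invertible, then $X$ is \emph{always} a limit in law of models \eqref{eq:BNS}.
\item[b)] If $\Sg$ is left invertible, then $X$ is such a limit if and only if the real-valued process $\tr\Sigma$ is infinitely divisible.
\item[c)] For any $\Sg$, the process $X$ is a limit of commuting models \eqref{eq:BNS} if and only if the operator-valued process $\Sigma$ is infinitely divisible.
\end{enumerate}
Case a) includes forward curves and the heat equation. For these, rough, log-normal, regime-switching and long-memory volatilities are all limits of \eqref{eq:BNS}. Case b) includes all groups, and thus all bounded $\A$. In both cases the approximating models need only one Brownian motion and a matrix process as in~\cite{BNSt}. By c), the state-dependent jumps of~\cite{CKK1} do not enlarge the closure of the stationary commuting models. For forward curves we also show that every square-integrable volatility adapted to $W$ is reached when the price is allowed to share its jumps with $\Y$. All these results are qualitative, and we claim no rates.

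The closest precedent for c) is the description by Bickel and B\"uhlmann~\cite{BB} of the closure of real-valued linear time series, in which Poisson sums of stationary processes appear. We also use the familiar principle that a nonlinear function of finitely many linear filters can approximate any causal functional of the noise (see Boyd and Chua~\cite{BC} and Gonon and Ortega~\cite{GO}, and Cox, Khedher and Maessen~\cite{CKM} for a counterpart with signatures in infinite dimensions). In \eqref{eq:BNS}, however, no nonlinear function is at our disposal except the square root, and for b) all of the variance must be sent in the prescribed direction. Proposition~\ref{prop:root} shows that the square root can do this. Its proof exploits the unboundedness of triangular truncation, which also underlies the work of Larson~\cite{Lar} on nest algebras and of Edelman and Mascarenhas~\cite{EM} on Cholesky factors.

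Section 2 identifies the limits of the covariance processes \eqref{eq:BNS}, and Section 3 those of $X$. Forward prices are the subject of Section 4. The result on square roots is proved in the Appendix.

\section{Limits of operator-valued BNS covariance processes}

Let $H$ be a real, separable, infinite dimensional Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. We write $\HS$ for the Hilbert-Schmidt operators on $H$, with inner product $\langle\cdot,\cdot\rangle$, and $\HS_+$ for the cone of self-adjoint non-negative ones. The operator norm is $\|\cdot\|$, the trace norm is $\|\cdot\|_1$, and $f^{\otimes2}=(f,\cdot)f$. All projections are orthogonal.

\begin{definition}
A \emph{covariance process} is a measurable, strictly stationary process $\{\Sigma(t)\}_{t\in\R}$ in $\HS_+$ whose trace is a.s.\ locally integrable. For a bounded interval $I$ we put $\Sigma(I)=\int_I\Sigma(t)\,dt$. We call $\Sigma$ \emph{infinitely divisible} if all random vectors $((\Sigma(I_j)f_j,g_j))_{j\le k}$, $f_j,g_j\in H$, are infinitely divisible. We write $\Sigma_n\Rightarrow\Sigma$ if all tuples $(\Sigma_n(I_j))_{j\le k}$ converge in law to $(\Sigma(I_j))_{j\le k}$ with respect to the trace norm. The same terms are used for processes in $\R_+$.
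\end{definition}

The path $t\mapsto\Sigma([0,t])$ is continuous and increasing, and $\|\Sigma(I)\|_1=\tr\Sigma(I)$. Convergence of such paths at rational times is therefore locally uniform. By the Skorokhod representation and stationarity, $\Rightarrow$ is convergence in law of these paths for the locally uniform topology. In particular it is metrizable, and it suffices to test it on rational intervals. Infinite divisibility of $\Sigma$, or of $\tr\Sigma$, is preserved under $\Rightarrow$.

We use the stationary version of the model in~\cite{BRS}. Let $\C\in L(\HS)$ satisfy $(\C\T)^*=\C\T^*$ and generate an exponentially stable semigroup that preserves $\HS_+$. Let $\Le$ be a two-sided square-integrable L\'evy process with increments in $\HS_+$, and put
$$
\Y(t)=\int_{-\infty}^t\e^{(t-s)\C}\,d\Le(s).
$$
By a \emph{matrix BNS process} we mean a process $Z$ of this form on $\R^m$ whose drift is $Z\mapsto CZ+ZC^*$ for a stable matrix $C$, and whose noise is a compound Poisson process plus a linear drift. The direct sum of $r$ copies of a matrix $Z$ is denoted by $Z^{(r)}$. If $K:\R^{mr}\to H$ is linear and injective, then
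\begin{equation}\label{eq:elementary}
\Y(t)=KZ(t)^{(r)}K^*
\end{equation}
is a process of the above form on $H$. Indeed, its drift is $\T\mapsto\mathcal C\T+\T\mathcal C^*$, where $\mathcal C=KC^{(r)}K^{-1}$ on the range of $K$ and $\mathcal C=-I$ on the orthogonal complement.

\begin{definition}
A \emph{BNS covariance} is a process $\Sigma=\Y^{1/2}\Q\Y^{1/2}$ with $\Y$ as above and $\Q\in\HS_+$ of trace class. It is \emph{commuting} if $\Q\Y(t)=\Y(t)\Q$ for all $t$. It is \emph{elementary} if $\Q=q^{\otimes 2}$ for some $q\in H$ and $\Y$ has the form \eqref{eq:elementary}.
\end{definition}

Two restrictions are immediate.

\begin{lemma}\label{lem:necessary}
If $\Sigma$ is a BNS covariance, then $\tr\Sigma$ is infinitely divisible. If it is commuting, then $\Sigma$ is infinitely divisible.
\end{lemma}

\begin{proof}
Linear functionals of the $\Y(I_j)$ are integrals of deterministic functions with respect to $\Le$, so they are jointly infinitely divisible. Now $\tr\Sigma=\langle\Y,\Q\rangle$, and $\Sigma=\Q^{1/2}\Y\Q^{1/2}$ in the commuting case.
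\end{proof}

We shall show that there are no others. The key is the next result, proved in the Appendix. Let $\Delta_m$ be the compact convex set of symmetric non-negative $m\times m$ matrices of trace one.

\begin{proposition}\label{prop:root}
Let $H_0\subset H$ be finite dimensional, and let $V:\Delta_m\to L(\R^k,H_0)$ be continuous with $V^*V=I$. For every $\varepsilon>0$ there are $r\geq1$, an injective $K\in L(\R^{mr},H)$ and $\Lambda\in L(\R^k,H)$ such that
$$
\big\|(KZ^{(r)}K^*)^{1/2}\Lambda-(\tr Z)^{1/2}\,V(Z/\tr Z)\big\|\le\varepsilon\,(\tr Z)^{1/2}
$$
for all symmetric non-negative $m\times m$ matrices $Z\ne0$.
\end{proposition}

For $k=1$, the squared length of $(KZ^{(r)}K^*)^{1/2}q$ is necessarily linear in $Z$. The proposition says that its direction is free. We use this to steer the volatility by an arbitrary functional of the noise.

\begin{proposition}\label{prop:steer}
Let $L=(L_1,\dots,L_p)$ consist of independent two-sided compound Poisson processes with bounded positive jumps. Let
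$$
v(t)=v_0+\sum_{i=1}^p\int_{-\infty}^tg_i(t-s)\,dL_i(s),\qquad u(t)=F\big(\{L(t)-L(t-s)\}_{s\ge0}\big),
$$
where $v_0\ge0$, the $g_i\in L^1(\R_+)$ are non-negative, and $F$ is a Borel map into the unit sphere of $H$. For every $\varepsilon>0$ there is an elementary BNS covariance $\Sigma$, driven by $L$, with
$$
\E\|\Sigma(t)-v(t)u(t)^{\otimes2}\|_1\le\varepsilon,\qquad t\in\R.
$$
\end{proposition}

\begin{proof}
All processes below are jointly stationary, so we fix $t$ and suppress it.

Polynomials times $\e^{-s}$ are dense in $L^2(\R_+)$. Applying this to $g_i^{1/2}$, we find a Jordan block $C$ with eigenvalue $-1$ and vectors $a,b_i$ such that $(a^*\e^{sC}b_i)^2$ is close to $g_i(s)$ in $L^1(\R_+)$. Let $Z_0$ be the matrix BNS process with this $C$ and with noise $\sum_iL_ib_ib_i^*$. Then $v_0+a^*Z_0a$ is as close to $v$ in $L^1(\Pb)$ as we wish.

Next consider the scalar BNS processes
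$$
z_{ij}(t)=\int_{-\infty}^t\e^{-j(t-s)}\,dL_i(s),\qquad j\ge1.
$$
For fixed $i$ these are the moments of a finite measure on $(0,1]$, namely the image of $\e^{-(t-s)}dL_i(s)$ under $s\mapsto\e^{-(t-s)}$. They therefore determine the increments of $L$ before $t$. By martingale convergence, $u$ is close in probability to a Borel function of a finite subfamily $z$ of the $z_{ij}$.

For $\delta>0$ put
$$
Z=(aa^*+\delta I)^{1/2}Z_0(aa^*+\delta I)^{1/2}\oplus\diag(v_0+\delta,\delta z).
$$
This is a matrix BNS process, of size $m$ say. We fix $\delta$ so small that $\tr Z$ is close to $v$ in $L^1(\Pb)$. The entries of $z$ are fixed multiples of ratios of entries of $Z$, so $z$ is a Borel function of $Z/\tr Z$. By Lusin's theorem, $u$ is close in probability to $w(Z/\tr Z)$ for a continuous map $w$ from $\Delta_m$ to the unit ball of a finite dimensional subspace. Take a unit vector $e$ orthogonal to that subspace and set $V=w+(1-|w|^2)^{1/2}e$. Then $|V|=1$. Since $|u|=1$, also $V(Z/\tr Z)$ is close to $u$ in probability. As $v$ is integrable,
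$$
\E\big|(\tr Z)^{1/2}V(Z/\tr Z)-v^{1/2}u\big|^2\le2\E|\tr Z-v|+2\E\big[v\,|V(Z/\tr Z)-u|^2\big]
$$
can be made arbitrarily small.

Proposition~\ref{prop:root} with $k=1$ now gives $\Y$ of the form \eqref{eq:elementary} and $q\in H$ such that $\Y^{1/2}q$ is close to $v^{1/2}u$ in $L^2(\Pb;H)$. Take $\Q=q^{\otimes2}$, so that $\Sigma=(\Y^{1/2}q)^{\otimes2}$, and use $\|f^{\otimes2}-g^{\otimes2}\|_1\le|f-g|(|f|+|g|)$.
\end{proof}

The next lemma is in the spirit of~\cite{BB}.

\begin{lemma}\label{lem:shot}
Every infinitely divisible covariance process $\Sigma$ is a limit, for $\Rightarrow$, of processes
\begin{equation}\label{eq:shot}
\sum_{i=1}^p\int_{-\infty}^tg_i(t-s)\,dN_i(s),
\end{equation}
where the $N_i$ are independent Poisson processes and the $g_i$ are step functions of bounded support, with values in the non-negative operators on a finite dimensional subspace. The same holds for processes in $\R_+$.
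\end{lemma}

\begin{proof}
We have $P\Sigma P\Rightarrow\Sigma$ as the finite rank projections $P$ increase to $I$. Hence we may assume that $\Sigma$ consists of $d\times d$ matrices; the scalar case is $d=1$. For a step function $\varphi$ of bounded support with non-negative matrix values, put
$$
\Psi(\varphi)=-\ln\E\exp\Big(-\int\langle\varphi(t),\Sigma(t)\rangle\,dt\Big).
$$
This is finite, increasing in $\varphi$ and invariant under shifts. By the continuity theorem for Laplace transforms and a diagonal argument, it suffices to approximate $\Psi$ at finitely many $\varphi$, all vanishing outside some $[0,T]$.

Fix $\ell>T$, divide $[0,\ell)$ into $n$ equal cells, and average $\Sigma$ over each cell. The result is an infinitely divisible element of a finite dimensional cone of step functions. Its law $\mu$ is the limit of the compound Poisson laws with L\'evy measures $j\mu^{*1/j}$, and these measures are carried by the cone. So $\mu$ is also a limit of compound Poisson laws with L\'evy measures $\sum_{i\le p}\lambda_i\delta_{g_i}$, with $g_i$ in the cone. Give $N_i$ the intensity $\lambda_i/\ell$. The Laplace exponent of \eqref{eq:shot} at $\varphi$ is then
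$$
\frac1\ell\int_\R\sum_i\lambda_i\Big(1-\exp\Big(-\int_0^\ell\langle\varphi(s+t),g_i(t)\rangle\,dt\Big)\Big)ds.
$$
The integrand is the Laplace exponent of the compound Poisson law at $\varphi(s+\cdot)$. It vanishes unless $-\ell<s<T$, and it is at most the Laplace exponent at the constant function $\sup\|\varphi\|\,I$. Let the compound Poisson laws tend to $\mu$, and then let $n\to\infty$. By dominated convergence the expression tends to
$$
\frac1\ell\int_{-\ell}^T\Psi\big(\varphi(s+\cdot)\mathbf 1_{[0,\ell)}\big)\,ds.
$$
Here the integrand lies between $0$ and $\Psi(\varphi)$, and equals $\Psi(\varphi)$ for $T-\ell<s\le0$. It remains to let $\ell\to\infty$.
\end{proof}

We can now identify the limits of BNS covariances.

\begin{theorem}\label{thm:cov}
Let $\Sigma$ be a covariance process.
\begin{enumerate}
\item[(i)] There are commuting BNS covariances $\Sigma_n\Rightarrow\Sigma$ if and only if $\Sigma$ is infinitely divisible.
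\item[(ii)] There are BNS covariances $\Sigma_n\Rightarrow\Sigma$ if and only if $\tr\Sigma$ is infinitely divisible. They can then be chosen elementary. If $\tr\Sigma$ is a deterministic constant, we can also arrange that $\sup_n\E\tr\Sigma_n(0)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are necessary by Lemma~\ref{lem:necessary}.

(i) By Lemma~\ref{lem:shot} it suffices to approximate a process \eqref{eq:shot} acting on a finite dimensional subspace $H_0$. Put $p_j(t)=\e^{-\lambda t}(\lambda t)^j/j!$. As $\lambda\to\infty$, the finite sums $\sum_jg_i(j/\lambda)p_j$ converge to $g_i$ in $L^1(\R_+)$. For the indicator of an interval this follows from the law of large numbers and Scheff\'e's lemma, and in general by linearity. With $y_{ij}(t)=\int_{-\infty}^tp_j(t-s)\,dN_i(s)$, the process $\sum_{i,j}g_i(j/\lambda)y_{ij}(t)$ thus approximates \eqref{eq:shot} in $L^1(\Pb)$. We show that it is a commuting BNS covariance.

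Let $j$ run over a sufficiently large range $0\le j\le l$. We have
$$
dy_{i0}=-\lambda y_{i0}\,dt+dN_i,\qquad dy_{ij}=\lambda(y_{i,j-1}-y_{ij})\,dt,\quad j\geq 1.
$$
Choose orthonormal vectors $e_{ij}\perp H_0$, and put $B_{ij}=g_i(j/\lambda)+e_{ij}^{\otimes2}$ and $\Y=\sum_{i,j}y_{ij}B_{ij}$. Then $d\Y=\C\Y\,dt+d\Le$, where $\Le=\sum_iN_iB_{i0}$ and
$$
\C\T=-\lambda\T+\lambda\sum_i\sum_{j=1}^l(\T e_{i,j-1},e_{i,j-1})B_{ij}.
$$
The map $\C+\lambda$ preserves $\HS_+$ and is nilpotent, so $\C$ has the required properties. The projection $\Q$ onto $H_0$ commutes with $\Y$, and $\Q\Y=\sum_{i,j}g_i(j/\lambda)y_{ij}$.

(ii) Put $v=\tr\Sigma$, and choose scalar processes $v_n\Rightarrow v$ of the form \eqref{eq:shot}. If $v$ is constant, take $v_n=v$ instead. By Proposition~\ref{prop:steer} it suffices to approximate $\Sigma$ by processes $v_nu^{\otimes2}$ with $u$ as in that proposition; this also gives the last assertion. Fix $T,\varepsilon>0$. Choose $\eta>0$ with $1-\e^{-\eta T}\le\varepsilon$, and then $\ell>T$ with $\e^{-\eta(\ell-T)}\le\varepsilon$.

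We first construct a rapidly oscillating direction on the block $[0,\ell)$. Divide the block into finitely many intervals $I_j$, so short that $\max_jv(I_j)\le\varepsilon$ with probability at least $1-\varepsilon$. For large $n$ we can couple $v_n$ and $\Sigma$ so that $\sum_j|v_n(I_j)-v(I_j)|\le\varepsilon$ with probability at least $1-\varepsilon$. Write $\Sigma(I_j)=v(I_j)\rho_j$ with $\rho_j\in\HS_+$ of trace one. For an orthonormal basis $\{e_a\}$, write $\rho_j^{1/2}e_a=p_{ja}^{1/2}u_{ja}$ with $|u_{ja}|=1$. Then
$$
\rho_j=\sum_ap_{ja}u_{ja}^{\otimes2},\qquad\sum_ap_{ja}=1.
$$
Cut $I_j$ into consecutive intervals that carry the fractions $p_{ja}$ of the measure $v_n(t)\,dt$, and let $\bar u=u_{ja}$ on the $a$-th of them. Put $\bar u=e_1$ wherever this leaves it undefined. We obtain $\int_{I_j}v_n\bar u^{\otimes2}dt=v_n(I_j)\rho_j$. Hence, with probability at least $1-2\varepsilon$,
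\begin{equation}\label{eq:block}
\sup_{t\le\ell}\Big\|\int_0^tv_n(s)\bar u(s)^{\otimes2}ds-\Sigma([0,t])\Big\|_1\le4\varepsilon.
\end{equation}
By the transfer theorem~\cite[Thm.~6.10]{Kal}, applied to the $\rho_j$, the joint law of $(v_n,\bar u)$ on the block is also realized by $\bar u(t)=G(t,v_n|_{[0,\ell)},\vartheta)$. Here $G$ is a Borel map into the unit sphere, and $\vartheta$ is uniform on $(0,1)$ and independent of $v_n$.

We now make the construction stationary and causal. Replace each kernel $g_i$ of $v_n$ by $g_i(\cdot-\ell)\mathbf 1_{[\ell,\infty)}$. This leaves the law of $v_n$ unchanged, and $v_n$ is now known $\ell$ time units in advance. Add to the noise an independent compound Poisson process with intensity $\eta$ and jumps uniform on $(0,1)$. Let $\tau(t)\le t$ be its last jump time and $\vartheta(t)$ the size of that jump. Define
$$
u(t)=G\big(t-\tau(t),\,v_n(\tau(t)+\cdot)|_{[0,\ell)},\,\vartheta(t)\big)\qquad\text{if }t-\tau(t)<\ell,
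$$
and $u(t)=e_1$ otherwise. Then $(v_n,u)$ has the form required in Proposition~\ref{prop:steer}.

With probability at least $1-2\varepsilon$ we have $\tau(T)=\tau(0)>T-\ell$. Condition on jump times for which this holds. They are independent of $v_n$ and of the jump sizes. So $(v_n,u)$ on $[0,T]$ has the law of $(v_n,\bar u)$ on the window $[-\tau(0),T-\tau(0)]$ of the block. By stationarity, $\Sigma$ has the same law on this window as on $[0,T]$. Thus \eqref{eq:block} gives a coupling under which the integrals of $v_nu^{\otimes2}$ and $\Sigma$ differ by at most $8\varepsilon$, uniformly on $[0,T]$, with probability at least $1-4\varepsilon$.
\end{proof}

The following example shows where some known models fall.

\begin{example}
Let $\Y$ be a stationary affine pure-jump process as in~\cite{CKK1,FK}, with parameters $(b,B,m,\mu)$. By the affine transform formula, $\Y$ has the law of the sum of $n$ independent stationary processes with parameters $(b/n,B,m/n,\mu)$. So $\Q^{1/2}\Y\Q^{1/2}$ is infinitely divisible, and it is a limit of commuting BNS covariances.

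Next let $\Sigma=\xi^{\otimes2}$, the variance process of~\cite{BSi}, where $\xi$ is a centred stationary Gaussian OU process with independent coordinates, at least two of them non-zero. The trace is a sum of independent Cox-Ingersoll-Ross processes and is infinitely divisible. But $\Sigma$ is not. Indeed, if the sum of two i.i.d.\ non-negative matrices has rank at most one, then its range lies in a deterministic line, and this fails for a $2\times2$ corner of $\Sigma(0)$. Hence $\Sigma$ is a limit of BNS covariances, but not of commuting ones.

Finally, let $\Sigma$ switch between two operators of different trace according to an ergodic Markov chain. Bounded infinitely divisible laws are degenerate, so $\Sigma$ is not a limit of BNS covariances.
\end{example}

\section{Limits of volatility-modulated Ornstein-Uhlenbeck processes}

Fix $X_0\in H$ and a $C_0$-semigroup $\Sg$ with generator $\A$. For a covariance process $\Sigma$ and an independent cylindrical Wiener process $W$, put
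$$
X^\Sigma(t)=\Sg(t)X_0+\int_0^t\Sg(t-s)\,dM^\Sigma(s),\qquad M^\Sigma(t)=\int_0^t\Sigma^{1/2}(s)\,dW(s).
$$
Given $\Sigma$ this process is Gaussian, with paths in $L^2_{\rm loc}(\R_+;H)$. If $\Sigma$ is a BNS covariance we call $X^\Sigma$ a \emph{BNS model}. It has the law of the mild solution of $dX=\A X\,dt+\Y^{1/2}dB$ studied in~\cite{BRS}, with $B$ an independent $\Q$-Wiener process. We write $X_n\to X$ for convergence in law in $L^2_{\rm loc}(\R_+;H)$.

The semigroup is \emph{left invertible} if $|\Sg(1)f|\ge c|f|$ for some $c>0$ and all $f\in H$. It is \emph{quasi-contractive} if $\|\Sg(t)\|\le\e^{\omega t}$ for some $\omega$. In the latter case $X^\Sigma$ has continuous paths, and we have the maximal inequality
\begin{equation}\label{eq:max}
\E\sup_{t\le T}\Big|\int_0^t\Sg(t-s)\,dM(s)\Big|^p\le C\,\E\langle M\rangle_T^{p/2},
\end{equation}
with $C$ bounded for bounded $T$. It holds for $p=2$ and square-integrable martingales $M$ (Kotelenez~\cite{Kot}), and for all $p\ge2$ when $M$ is a stochastic integral with respect to a Wiener process (Hausenblas and Seidler~\cite{HS}).

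\begin{lemma}\label{lem:forward}
If $\Sigma_n\Rightarrow\Sigma$, then $X^{\Sigma_n}\to X^\Sigma$. If $\Sg$ is quasi-contractive, the laws converge on $C(\R_+;H)$.
\end{lemma}

\begin{proof}
By the Skorokhod representation and conditioning, we may assume that $\Sigma_n$ and $\Sigma$ are deterministic functions with $\Sigma_n([0,t])\to\Sigma([0,t])$ locally uniformly in trace norm. Write $M_n=M^{\Sigma_n}$, and let $P$ be a finite rank projection with range in $\dom(\A)$. The finite dimensional Gaussian martingales $PM_n$ converge in law to $PM^\Sigma$ in $C([0,T];H)$. So do the processes
\begin{equation}\label{eq:parts}
\int_0^t\Sg(t-s)P\,dM_n(s)=PM_n(t)+\int_0^t\Sg(t-s)\A PM_n(s)\,ds
\end{equation}
to their counterpart for $\Sigma$, since they depend continuously on $PM_n$. The convolution with $(I-P)M_n$ has second moment at most $C\tr((I-P)\Sigma_n([0,T]))$ in $L^2([0,T];H)$. By \eqref{eq:max} the same bound holds in $C([0,T];H)$ in the quasi-contractive case. As $P\uparrow I$, the bound tends to zero uniformly in $n$, and likewise for $\Sigma$.
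\end{proof}

In the other direction, the law of $X$ always controls the matrix entries of the covariance. For left invertible semigroups it also controls the trace.

\begin{lemma}\label{lem:backward}
Suppose that $X^{\Sigma_n}\to X^\Sigma$. Then $P\Sigma_nP\Rightarrow P\Sigma P$ for every finite rank projection $P$ with range in $\dom(\A^*)$. If $\Sg$ is left invertible, then $\Sigma_n\Rightarrow\Sigma$.
\end{lemma}

\begin{proof}
Let $H_0$ be the range of $P$, and let $\varphi\in C_c^1((0,\infty);H_0)$. The weak form of the equation gives
$$
\int(\varphi,dM^{\Sigma_n})=-\int\big(X^{\Sigma_n}(t),\varphi'(t)+\A^*\varphi(t)\big)\,dt.
$$
These variables therefore converge in law. Their characteristic functions show that
\begin{equation}\label{eq:laplace}
\E\exp\Big(-\frac12\int(\Sigma_n\varphi,\varphi)\,dt\Big)\longrightarrow\E\exp\Big(-\frac12\int(\Sigma\varphi,\varphi)\,dt\Big).
\end{equation}
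Take $\varphi=\psi f$ with $\psi$ real-valued and $f\in H_0$. We see that the random measures $(\Sigma_n(t)f,f)\,dt$ on $(0,\infty)$ converge in law to $(\Sigma(t)f,f)\,dt$ for the vague topology. Hence the non-negative matrix-valued measures $P\Sigma_n(t)P\,dt$ are tight. Any limit point has absolutely continuous diagonal entries, so it is of the form $\widetilde\Sigma(t)\,dt$. The right-hand side of \eqref{eq:laplace} is unchanged if $\Sigma$ is replaced by $\widetilde\Sigma$.

Apply this to the finite sum $\varphi(t)=2\sum_{j\geq1}\psi_j(t)\cos(jkt)f_j$, and let $k\to\infty$. By the Riemann-Lebesgue lemma,
$$
\E\exp\Big(-\sum_j\int\psi_j^2(\widetilde\Sigma f_j,f_j)\,dt\Big)=\E\exp\Big(-\sum_j\int\psi_j^2(\Sigma f_j,f_j)\,dt\Big).
$$
By polarization, $\widetilde\Sigma\,dt$ has the law of $P\Sigma P\,dt$. As the limit has no atoms, the masses of compact subintervals of $(0,\infty)$ converge jointly in law. Stationarity gives the first claim.

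Now let $\Sg$ be left invertible, so that $|\Sg(t)f|\ge c|f|$ for $t\le1$, with a new $c>0$. Fix $T$, put $\mathcal E=L^2([0,T+1];H)$, and define $F(s):H\to\mathcal E$ for $s\le T$ by
$$
F(s)f=\mathbf 1_{[s,T+1]}\,\Sg(\cdot-s)f.
$$
Then $|F(s)f|_{\mathcal E}\ge c|f|$. Given $\Sigma_n$, the element $\zeta_n=X^{\Sigma_n}-\Sg(\cdot)X_0$ of $\mathcal E$ is centred Gaussian, with covariance
$$
\Gamma_n\ge\int_0^TF(s)\Sigma_n(s)F(s)^*\,ds.
$$
A centred Gaussian vector $\zeta$ satisfies $\E|\zeta|^4\le3(\E|\zeta|^2)^2$. So the Paley-Zygmund inequality yields, for every projection $\Pi$ on $\mathcal E$ and $a>0$,
$$
\Pb\big(\tr(\Pi\Gamma_n)>a\big)\le12\,\Pb\big(|\Pi\zeta_n|_{\mathcal E}^2>a/2\big).
$$
The $\zeta_n$ are tight. Hence $\tr\Gamma_n$, and with it $\tr\Sigma_n([0,T])$, is bounded in probability. Moreover, for finite rank projections $\Pi_k\uparrow I$ we have $\tr((I-\Pi_k)\Gamma_n)\to0$ in probability as $k\to\infty$, uniformly in $n$.

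The operator $F(s)^*F(s)=\int_0^{T+1-s}\Sg(t)^*\Sg(t)\,dt$ is norm continuous in $s$. Thus the left inverse $F^\dagger(s)=(F(s)^*F(s))^{-1}F(s)^*$ is strongly continuous, and its norm is at most $1/c$. Write
$$
f=F^\dagger(s)\Pi_kF(s)f+F^\dagger(s)(I-\Pi_k)F(s)f.
$$
For $|f|\le1$ and $s\le T$, the first term stays in a compact set. Let $P$ increase to $I$ along an orthonormal basis in $\dom(\A^*)$. Given $k$ and $\delta>0$, we eventually have
$$
|(I-P)f|\le\delta|f|+c^{-1}|(I-\Pi_k)F(s)f|_{\mathcal E},\qquad f\in H,\ s\le T.
$$
Square this, sum over $f=\Sigma_n^{1/2}(s)e_a$ for an orthonormal basis $\{e_a\}$, and integrate in $s$. The result is
$$
\tr\big((I-P)\Sigma_n([0,T])\big)\le2\delta^2\tr\Sigma_n([0,T])+2c^{-2}\tr\big((I-\Pi_k)\Gamma_n\big).
$$
So the left-hand side tends to zero in probability as $P\uparrow I$, uniformly in $n$. Since $\|\T-P\T P\|_1^2\le4\tr(\T)\tr((I-P)\T)$ for $\T\in\HS_+$, the second claim follows from the first.
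\end{proof}

If left invertibility fails, there are directions in which noise has almost no effect on $X$.

\begin{lemma}\label{lem:hidden}
Suppose that $\Sg$ is not left invertible. Let $H_0\subset H$ be finite dimensional, $k\geq1$ and $T,\varepsilon>0$. There is an isometry $\J:\R^k\to H_0^\perp$ such that
$$
\xi(t)=\int_0^t\Sg(t-s)\J\sigma(s)\,d\beta(s)
$$
satisfies $\sup_{t\le T}\E|\xi(t)|^2\le\varepsilon$ for every Brownian motion $\beta$ in $\R^k$ and every predictable $k\times k$ matrix process $\sigma$ with $\|\sigma\|\le1$. If $\Sg$ is quasi-contractive, we can achieve $\E\sup_{t\le T}|\xi(t)|^2\le\varepsilon$.
\end{lemma}

\begin{proof}
The non-negative operator $\mathcal G=\int_0^T\Sg(t)^*\Sg(t)\,dt$ is injective. With $b=\sup_{t\le T}\|\Sg(t)\|^2$ we have, for large $n$,
$$
(\mathcal Gf,f)\le\frac bn|f|^2+bT\,|\Sg(1/n)f|^2.
$$
If $\mathcal G$ were bounded below, then so would be $\Sg(1/n)$ for large $n$, and hence $\Sg(1)$. So $\mathcal G$ is injective but not bounded below, and its spectral subspace for $[0,\delta]$ is infinite dimensional for every $\delta>0$. Choose $\J$ with range in this subspace and orthogonal to $H_0$.

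The integral over $[0,T]$ of the squared Hilbert-Schmidt norm of $\Sg(t)\J$ is then at most $k\delta$. Thus $\E|\xi(t)|^2\le k\delta$, and $\E|\xi(t)|^4\le C\delta^2$ by Burkholder's inequality, with $C$ independent of $\delta$. In the quasi-contractive case, write for $t\in[j\delta,(j+1)\delta]$
$$
\xi(t)=\Sg(t-j\delta)\xi(j\delta)+\int_{j\delta}^t\Sg(t-s)\J\sigma(s)\,d\beta(s).
$$
By \eqref{eq:max} with $p=4$, the supremum of $|\xi|^4$ over this interval has mean at most $C\delta^2$. Summing over $j$ gives $\E\sup_{t\le T}|\xi(t)|^4\le C\delta$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be any covariance process.
\begin{enumerate}
\item[a)] If $\Sg$ is not left invertible, there are BNS models $X_n\to X^\Sigma$.
\item[b)] If $\Sg$ is left invertible, there are BNS models $X_n\to X^\Sigma$ if and only if $\tr\Sigma$ is infinitely divisible.
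\item[c)] For every $\Sg$, there are commuting BNS models $X_n\to X^\Sigma$ if and only if $\Sigma$ is infinitely divisible.
\end{enumerate}
In a) and b) the models can be chosen elementary. If $\Sg$ is quasi-contractive, then in all three cases they can be chosen to converge in law in $C(\R_+;H)$.
\end{theorem}

\begin{proof}
The conditions in b) and c) are sufficient by Theorem~\ref{thm:cov} and Lemma~\ref{lem:forward}. Necessity in b) follows from Lemmas~\ref{lem:necessary} and~\ref{lem:backward}. In c), these two lemmas show that $P\Sigma P$ is infinitely divisible for finite rank projections $P$ with range in $\dom(\A^*)$. This domain is dense, so $\Sigma$ is infinitely divisible.

For a) we make the trace constant. Given $c>0$ and a unit vector $e_c$, put
$$
\Sigma_c=\Sigma\,\mathbf 1_{\{\tr\Sigma\le c\}},\qquad\widehat\Sigma_c=\Sigma_c+(c-\tr\Sigma_c)\,e_c^{\otimes2}.
$$
Then $\tr\widehat\Sigma_c=c$. By Theorem~\ref{thm:cov}(ii) and Lemma~\ref{lem:forward}, $X^{\widehat\Sigma_c}$ is a limit of elementary BNS models. With an independent real Brownian motion $\beta$, it has the law of
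\begin{equation}\label{eq:pad}
X^{\Sigma_c}(t)+\int_0^t\Sg(t-s)e_c\,(c-\tr\Sigma_c(s))^{1/2}\,d\beta(s).
\end{equation}
We measure errors in $L^2([0,T];H)$, or in $C([0,T];H)$ in the quasi-contractive case. Given $\Sigma$, the second moment of $X^{\Sigma_c}-X^\Sigma$ is at most $C\int_0^T\tr(\Sigma-\Sigma_c)\,dt$, which tends to zero a.s.\ as $c\to\infty$. By Lemma~\ref{lem:hidden} we can choose $e_c$ so that the integral in \eqref{eq:pad} has second moment at most $1/c$ for all $T\le c$. Hence $X^{\widehat\Sigma_c}$ converges in law to $X^\Sigma$, and a diagonal argument finishes the proof.
\end{proof}

\section{Application to forward curves}

Let $w:\R_+\to[1,\infty)$ be increasing with $1/w$ integrable. Let $H=H_w$ be the space of Filipovi\'c~\cite{Fil}, which consists of the absolutely continuous functions on $\R_+$ with
$$
|f|_w^2=f(0)^2+\int_0^\infty w(x)f'(x)^2\,dx<\infty.
$$
It embeds continuously into the bounded continuous functions. We take $\Sg(t)f=f(t+\cdot)$, so that $\A=\partial/\partial x$ and $X(t)(x)$ is the price at time $t$ for delivery at time $t+x$.

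This semigroup is not left invertible, because $\Sg(1)$ annihilates the functions supported in $[0,1]$. It is quasi-contractive. Indeed, $f(t)^2\le(1+t)(f(0)^2+\int_0^tf'(x)^2dx)$ and $w$ is increasing, so $|\Sg(t)f|_w^2\le(1+t)|f|_w^2$. Thus Theorem~\ref{thm:main}~a) applies, with convergence uniform in time to delivery and locally uniform in time. For option prices we obtain the following.

\begin{corollary}
Let $\Sigma$ be a covariance process on $H_w$ with $\E\tr\Sigma(0)<\infty$, and let $T,\varepsilon>0$. There is an elementary BNS model $X$ such that
$$
|\E\Phi(X)-\E\Phi(X^\Sigma)|\le\varepsilon
$$
simultaneously for all payoffs $\Phi:C([0,T];H_w)\to\R$ with Lipschitz constant at most one.
\end{corollary}

\begin{proof}
Under the moment condition, \eqref{eq:pad} converges to $X^\Sigma$ in $L^2(\Pb;C([0,T];H_w))$. For fixed $c$, Theorem~\ref{thm:cov}(ii) gives elementary $\Sigma_n\Rightarrow\widehat\Sigma_c$ with $\E\tr\Sigma_n(0)$ bounded. The $X^{\Sigma_n}$ converge in law by Lemma~\ref{lem:forward} and have bounded second moments by \eqref{eq:max}. So they converge in the Wasserstein distance of order one.
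\end{proof}

So far the volatility has been independent of the noise. Then $X-\Sg(\cdot)X_0$ has a symmetric law, and so does every limit, which excludes the skew caused by leverage. This restriction disappears if $B$ is replaced by a L\'evy process that shares its jumps with $\Le$. We also drop stationarity, and start $\Y$ from a deterministic value as in~\cite{BRS}.

\begin{theorem}\label{thm:leverage}
Let $\sigma$ be an $\HS$-valued process, predictable for the filtration of $W$, with $\E\int_0^T\|\sigma(t)\|_\HS^2\,dt<\infty$. Let $X$ be the mild solution in $H_w$ of $dX=\A X\,dt+\sigma\,dW$, $X(0)=X_0$. Then $X$ is the limit in law, in the Skorokhod space $D([0,T];H_w)$, of the mild solutions of equations
$$
dX_n(t)=\A X_n(t)\,dt+\Y_n^{1/2}(t-)\,d\mathcal N_n(t),\qquad X_n(0)=X_0.
$$
Here $\Y_n$ has the form \eqref{eq:elementary} with $Z$ started from a deterministic matrix, and $\mathcal N_n$ is a compensated compound Poisson process in $H_w$. Both are driven by the same finite family of Poisson processes.
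\end{theorem}

\begin{proof}
By \eqref{eq:max}, a small change of the integrand in $L^2(dt\times\Pb)$ causes a small change of the solution in the supremum norm. We use this repeatedly.

Let $W_i$ be the coordinates of $W$, and put $z_{ij}(t)=\int_0^t\e^{-j(t-s)}dW_i(s)$ for $j\ge1$. Setting $W_i=0$ on $(-\infty,0]$, we have
$$
z_{ij}(t)=j\int_0^\infty\e^{-js}\big(W_i(t)-W_i(t-s)\big)\,ds.
$$
So $t$ and the $z_{ij}(t)$ determine the path of $W$ on $[0,t]$. By martingale convergence on $[0,T]\times\Omega$ and Lusin's theorem, we may replace $\sigma\,dW$ by $\varphi(t,z(t))\,d\beta(t)$. Here $\beta=(W_1,\dots,W_k)$, the vector $z$ is a finite subfamily of the $z_{ij}$ with $i\le k$, and $\varphi$ is bounded and continuous with values in $L(\R^k,H_0)$ for a finite dimensional $H_0$.

Take $c>\sup\|\varphi\|^2$. By Lemma~\ref{lem:hidden} we may replace $\varphi$ by $\varphi+\J(cI-\varphi^*\varphi)^{1/2}$, where $\J$ is an isometry into $H_0^\perp$. The new integrand is $c^{1/2}V(t,z(t))$, with $V$ continuous and $V^*V=I$. After composing with an isometry close to the inclusion, we may assume that $V$ maps into a fixed finite dimensional subspace of $\dom(\A)$.

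Let $N_1,\dots,N_k$ be independent Poisson processes of intensity $\lambda$. Put $\beta_i^\lambda(t)=\lambda^{-1/2}(N_i(t)-\lambda t)$, and define $z^\lambda$ from $\beta^\lambda$ as $z$ was defined from $\beta$. As $\lambda\to\infty$, the pair $(\beta^\lambda,z^\lambda)$ converges in law to the continuous process $(\beta,z)$, and the martingales $\beta^\lambda$ are bounded in $L^2$. By Kurtz and Protter~\cite[Thm.~2.2]{KP}, the integrals $\int_0^\cdot V(s,z^\lambda(s-))\,d\beta^\lambda(s)$ converge in law to $\int_0^\cdot V(s,z(s))\,d\beta(s)$. By the identity \eqref{eq:parts}, so do their convolutions with $\Sg$.

Fix a large $\lambda$. The processes
$$
y_{ij}(t)=\frac\lambda j+\lambda^{1/2}z_{ij}^\lambda(t)=\frac\lambda j\,\e^{-jt}+\int_0^t\e^{-j(t-s)}dN_i(s)
$$
are scalar BNS processes with deterministic initial values. For $\delta>0$, the process $Z(t)=\diag(c,\delta\e^{-t},\delta y(t))$ is therefore a matrix BNS process with a deterministic initial value, of size $m$ say. On the set $\{\tr Z(t)\le2c\}$ we have $(t,z^\lambda(t))=\pi(Z(t)/\tr Z(t))$ for a continuous map $\pi$ on a closed subset of $\Delta_m$. Extend $\pi$ to $\Delta_m$ by Tietze's theorem. As $\delta\to0$ we have $\tr Z\to c$ in $L^1(dt\times\Pb)$, and hence
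$$
(\tr Z)^{1/2}\,(V\circ\pi)(Z/\tr Z)\longrightarrow c^{1/2}V(t,z^\lambda)\qquad\text{in }L^2(dt\times\Pb).
$$
Fix a small $\delta$ and apply Proposition~\ref{prop:root} to $V\circ\pi$. It gives $\Y=KZ^{(r)}K^*$ and $\Lambda$ such that $\Y^{1/2}\Lambda$ is close to $c^{1/2}V(t,z^\lambda)$ in $L^2(dt\times\Pb)$. It remains to take $\mathcal N=\Lambda\beta^\lambda$.
\end{proof}

\appendix

\section{A result on operator square roots}

We prove Proposition~\ref{prop:root}. For a positive definite matrix $G$, let $R(G)$ be its Cholesky factor, that is, the upper triangular matrix with positive diagonal such that $R(G)^*R(G)=G$. The first lemma shows that the Cholesky factor of a small, linear perturbation of the identity can carry out a whole product of rotations.

\begin{lemma}\label{lem:chol}
Fix $d\geq1$ and $c>0$. Let $J_1,\dots,J_n$ be skew-symmetric $d\times d$ matrices of norm at most $c/n$, and put $N=2^nd$. There are an isometry $\iota:\R^d\to\R^N$, independent of the $J_k$, and a symmetric $N\times N$ matrix $E$, linear in $(J_1,\dots,J_n)$, such that $\|E\|\le4cn^{-1/2}$ and, as $n\to\infty$,
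$$
\|R(I+E)\,\iota-\iota\,\e^{J_1}\cdots\e^{J_n}\|=O(n^{-1/4}).
$$
The implied constant depends only on $c$ and $d$.
\end{lemma}

\begin{proof}
Start with $\iota_0=I$ and $E_0=0$ on $\R^d$, and define
$$
\iota_k=\frac1{\sqrt2}\begin{pmatrix}\iota_{k-1}\\ \iota_{k-1}\end{pmatrix},\qquad
E_k=\begin{pmatrix}E_{k-1}&B_k\\B_k^*&E_{k-1}\end{pmatrix},\qquad
B_k=2\,\iota_{k-1}J_k\iota_{k-1}^*.
$$
We take $\iota=\iota_n$ and $E=E_n$. The bound on $\|E\|$ follows from
\begin{equation}\label{eq:induction}
|(E_kx,x)|\le\frac{2c}{\sqrt n}\Big(\Big(1+\frac kn\Big)|x|^2-|\iota_k^*x|^2\Big),
\end{equation}
which we prove by induction. It is trivial for $k=0$. For $x=(x_1,x_2)$ put $a_i=\iota_{k-1}^*x_i$, and let $a=(a_1+a_2)/\sqrt2=\iota_k^*x$ and $b=(a_1-a_2)/\sqrt2$. Then
$$
(E_kx,x)=(E_{k-1}x_1,x_1)+(E_{k-1}x_2,x_2)+4(a_1,J_ka_2).
$$
Since $J_k$ is skew-symmetric, $(a_1,J_ka_2)=(b,J_ka)$. The last term is therefore bounded in absolute value by
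$$
\frac{4c}n|a||b|\le\frac{2c}{\sqrt n}\Big(\frac{|x|^2}n+|b|^2\Big).
$$
The induction hypothesis and $|a_1|^2+|a_2|^2=|a|^2+|b|^2$ give \eqref{eq:induction}.

Let $n$ be so large that $\|E_k\|\le1/2$ for all $k$. Put $G_k=I+E_k$ and $R_k=R(G_k)$. Block multiplication shows that
$$
R_k=\begin{pmatrix}R_{k-1}&R_{k-1}G_{k-1}^{-1}B_k\\0&R(G_{k-1}-B_k^*G_{k-1}^{-1}B_k)\end{pmatrix}.
$$
The upper right block is $R_{k-1}B_k+O(n^{-3/2})$.

For the lower right block, note that $G\mapsto R(G)$ is Lipschitz for the Hilbert-Schmidt norm on $\{I/4\le G\le2I\}$, with a constant independent of the dimension. Indeed, differentiating $R^*R=G$ gives
$$
\dot RR^{-1}+(\dot RR^{-1})^*=(R^*)^{-1}\dot GR^{-1},
$$
and the upper triangular matrix $\dot RR^{-1}$ has Hilbert-Schmidt norm at most that of the right-hand side. The matrix $B_k^*G_{k-1}^{-1}B_k$ has rank at most $d$ and norm $O(n^{-2})$. So the lower right block is $R_{k-1}+O(n^{-2})$.

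It follows that the uniformly bounded matrices $U_k=\iota_k^*R_k\iota_k$ satisfy
$$
U_k=U_{k-1}(I+J_k)+O(n^{-3/2})=U_{k-1}\e^{J_k}+O(n^{-3/2}),\qquad U_0=I.
$$
As the $\e^{J_k}$ are orthogonal, $U_n=U+O(n^{-1/2})$, where $U=\e^{J_1}\cdots\e^{J_n}$. Finally, for $|x|=1$,
\[
|R_n\iota x-\iota Ux|^2=(G_n\iota x,\iota x)+1-2(U_nx,Ux)=O(n^{-1/2}).\qedhere
\]
\end{proof}

Products of exponentials of linear functions are rich enough for our purpose. Let $\mathfrak{so}(d)$ denote the skew-symmetric $d\times d$ matrices.

\begin{lemma}\label{lem:lie}
Let $d\ge\max(3,k+1)$, and let $V:\Delta_m\to\R^{d\times k}$ be continuous with $V^*V=I$. Let $V_0$ be one of its values. Then $V$ is a uniform limit of functions $\e^{A_1(Z)}\cdots\e^{A_p(Z)}V_0$, where the $A_i$ are linear maps into $\mathfrak{so}(d)$.
\end{lemma}

\begin{proof}
The closure of the products $\e^{A_1}\cdots\e^{A_p}$ in the Banach algebra $C(\Delta_m;\R^{d\times d})$ is a group $\mathfrak G$. Let $\mathfrak g$ be the set of $J\in C(\Delta_m;\mathfrak{so}(d))$ with $\e^{tJ}\in\mathfrak G$ for all real $t$. It is closed, and it is a Lie algebra by the Lie-Trotter product and commutator formulas.

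Consider the closed linear space of those $a\in C(\Delta_m)$ for which $aJ\in\mathfrak g$ for all constant $J\in\mathfrak{so}(d)$. It contains the linear functions, among them $\tr Z=1$. It is an algebra, since $[aJ,bJ']=ab[J,J']$ and $\mathfrak{so}(d)$ is spanned by commutators for $d\ge3$. By the Stone-Weierstrass theorem it is all of $C(\Delta_m)$. Hence $\mathfrak G$ contains $\e^J$ for every continuous $J:\Delta_m\to\mathfrak{so}(d)$. In particular it contains every continuous $SO(d)$-valued function that is uniformly close to $I$. Being a group, it then contains every such function that is homotopic to the constant $I$.

Since $\Delta_m$ is convex, $V$ is homotopic to the constant $V_0$. For $d>k$, the map $U\mapsto UV_0$ is a fibre bundle from $SO(d)$ onto the isometries $\R^k\to\R^d$. Lifting the homotopy gives $V=UV_0$ with $U\in\mathfrak G$.
\end{proof}

It remains to pass from Cholesky factors to square roots. The scaling we use is the Gaussian case of the passage from Brenier's map to Knothe's map in Carlier, Galichon and Santambrogio~\cite{CGS}.

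\begin{proof}[Proof of Proposition~\ref{prop:root}]
By homogeneity it suffices to consider $Z\in\Delta_m$. Enlarge $H_0$ and identify it with $\R^d$, where $d\ge\max(3,k+1)$. Choose $A_1,\dots,A_p$ as in Lemma~\ref{lem:lie}, with error less than $\varepsilon/4$. For a multiple $n$ of $p$, write each $\e^{A_i}$ as a product of $n/p$ factors $\e^{pA_i/n}$, and apply Lemma~\ref{lem:chol}. For large $n$ we obtain a linear function $G(Z)=(\tr Z)I+E(Z)$ with
\begin{equation}\label{eq:cholV}
\sup_{Z\in\Delta_m}\|R(G(Z))\,\iota V_0-\iota V(Z)\|<\varepsilon/2,\qquad\sup_{Z\in\Delta_m}\|E(Z)\|=O(n^{-1/2}).
\end{equation}

We first check that $G$ is completely positive, following Choi~\cite{Choi}. Extend $E$ to all $m\times m$ matrices by letting it vanish on the skew-symmetric ones. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. The symmetric block matrix $(G(e_ae_b^*))_{a,b\le m}$ equals $I+O(n^{-1/2})$, because $m$ is fixed and $\Delta_m$ spans the symmetric matrices. Fix $n$ so large that this block matrix is positive definite, and write it as $\sum_{l=1}^r\kappa_l\kappa_l^*$. Let $K_l$ be the $N\times m$ matrix whose columns are the $m$ blocks of the vector $\kappa_l$. Then
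$$
G(Z)=\sum_{l=1}^rK_lZK_l^*=K_0Z^{(r)}K_0^*,\qquad K_0=(K_1,\dots,K_r).
$$

Next put $D=\diag(\delta,\delta^2,\dots,\delta^N)$ and
$$
M_\delta(Z)=(DG(Z)D)^{1/2}D^{-1}.
$$
Then $M_\delta^*M_\delta=G$, so $M_\delta$ is bounded uniformly in $\delta$ and $Z$. Since $M_\delta D$ is symmetric and non-negative, $M_\delta$ has a non-negative diagonal and $(M_\delta)_{ij}=\delta^{i-j}(M_\delta)_{ji}$. Its entries below the diagonal therefore tend to zero as $\delta\to0$. If also $Z_\delta\to Z$, every limit point of $M_\delta(Z_\delta)$ is an upper triangular factor of $G(Z)$ with non-negative diagonal, and so equals $R(G(Z))$. By compactness, $M_\delta\to R\circ G$ uniformly on $\Delta_m$. Fix $\delta$ so that the first estimate in \eqref{eq:cholV} holds with $M_\delta(Z)$ in place of $R(G(Z))$.

Since $H$ is infinite dimensional, there is an isometry $\theta:\R^N\to H$ such that $\theta\iota$ is the inclusion of $H_0$. Put $K=\theta DK_0$ and $\Lambda=\theta D^{-1}\iota V_0$. Then
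$$
(KZ^{(r)}K^*)^{1/2}\Lambda=\theta(DG(Z)D)^{1/2}D^{-1}\iota V_0=\theta M_\delta(Z)\,\iota V_0,
$$
which is within $\varepsilon/2$ of $V(Z)$. Finally, injective maps are dense in $L(\R^{mr},H)$, and the square root is uniformly norm continuous on the non-negative operators. A small perturbation of $K$, with $\Lambda$ fixed, therefore makes $K$ injective and keeps the error below $\varepsilon$.
\end{proof}

\end{document}
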